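\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\caO}{\mathcal O}
\newcommand{\caI}{\mathcal I}
\newcommand{\caW}{\mathcal W}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\init}{in}

\begin{document}
\title{Equations of multiplicity-free orbit closures in spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a \emph{multiplicity-free} Borel orbit closure in any affine spherical variety is a scheme-theoretic linear section, in an embedding read off from the weight monoid. This extends the theorems of Ramanathan and Polo on equations and tangent spaces of Schubert varieties. In a spherical homogeneous space, we also construct slices whose initial ideals are all square-free exactly when the orbit closure is multiplicity-free. Both results apply to every orbit closure for $GL_p\times GL_q$.
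\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $G$ be a connected complex reductive group with Borel subgroup $B$. A normal $G$-variety $X$ is {\bf spherical} if it has finitely many $B$-orbits. Flag varieties and symmetric spaces $G/K$ are examples. In the second case, the $B$-orbit closures have the same singularities as the $K$-orbit closures on $G/B$.

Two facts underlie most computations with singularities of Schubert varieties. First, A.~Ramanathan \cite{Ram} proved that their ideals are generated by linear forms, and P.~Polo \cite{Polo} deduced a formula for their tangent spaces. Second, their transversal slices have square-free initial ideals, by work of A.~Knutson \cite{Kn08,Kn09} and A.~Woo--A.~Yong \cite{WY}.

For $K=GL_p\times GL_q$, A.~Woo--B.~Wyser--A.~Yong \cite{WWY} gave set-theoretic equations for the Mars--Springer slices. They conjectured that these generate a radical ideal, and asked for a Gr\"obner basis with square-free lead terms. The underlying questions make sense for a $B$-orbit closure $W$ in any spherical variety:
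\begin{itemize}
\item[(I)] Which functions generate the prime ideal of $W$?
\item[(II)] Does $W$ have transversal slices with square-free initial ideals?
\end{itemize}

Earlier answers concern particular families. W.~Fulton \cite{Ful} answered (I) for matrix Schubert varieties, and E.~Marberg--B.~Pawlowski \cite{MP} found generators and Gr\"obner bases for their skew-symmetric analogues. Group compactifications were studied through Frobenius splitting by M.~Brion--P.~Polo \cite{BP} and K.~Appel \cite{App}. X.~He--J.~F.~Thomsen \cite{HT} extended splitting methods to some other spherical subgroups. However, already $GL_4/(GL_2\times GL_2)$ has no splitting compatible with all orbit closures: three $B$-stable divisors contain a common orbit of codimension two, so one of them meets the union of the other two in a non-reduced scheme.

This paper answers (I) and (II), uniformly in the Lie type, for the following class introduced by M.~Brion \cite{Bri01}. A minimal parabolic subgroup $P\supset B$ {\bf raises} $W$ if $PW\ne W$. In that case the proper map
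\begin{equation}\label{eqn:raise}
P\times^BW\longrightarrow PW
\end{equation}
has degree $1$ or $2$. Recursively, $W$ is {\bf multiplicity-free} if for every $P$ that raises it, \eqref{eqn:raise} is birational and $PW$ is multiplicity-free.

Orbit closures of maximal rank are always multiplicity-free \cite{Bri01}. \emph{Every} orbit closure is multiplicity-free when $X$ is a flag variety, a reductive group, or $G/H$ with $H$ connected and solvable. The same holds for
\[\frac{GL_{p+q}}{GL_p\times GL_q},\qquad \frac{Sp_{2p+2q}}{Sp_{2p}\times Sp_{2q}},\qquad \frac{SO_{2n}}{GL_n},\qquad \frac{GL_{2n}}{Sp_{2n}};\]
see \cite{Bri01} and Section~\ref{sec:raising}.

\subsection{Main ideas}
Let $V(\lambda)$ be the simple $G$-module of highest weight $\lambda$, and write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. If $X$ is affine and spherical, then
\[A:=\C[X]=\bigoplus_{\lambda\in\Gamma}V(\lambda)\]
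for a finitely generated monoid $\Gamma$ of dominant weights, the {\bf weight monoid}. Choose generators $\lambda_1,\ldots,\lambda_m$ of $\Gamma$, and set
\[E:=\bigoplus_{\mu\in\Gamma,\ \mu\le\lambda_i\text{ for some }i}V(\mu)\ \subseteq A.\]
The subalgebra generated by $E$ is $G$-stable and contains every highest weight vector, so it equals $A$. Thus $X$ is a closed subvariety of $E^*$. Let $\langle W\rangle\subseteq E^*$ be the linear span of $W$. This is the cyclic module $U(\mathfrak b)\,y$, for any $y$ in the dense orbit of $W$.

\begin{Theorem}\label{thm:main}
Let $W$ be a multiplicity-free $B$-orbit closure in an affine spherical variety $X$. Then its prime ideal $I_W\subseteq A$ is generated by $I_W\cap E$. Equivalently, $W=X\cap\langle W\rangle$ as schemes.
\end{Theorem}

No smoothness is assumed of $X$, and $W$ may contain $G$-orbits. Taking tangent spaces gives the analogue of Polo's formula, which reduces finding the singular locus to linear algebra.

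\begin{Corollary}\label{cor:tangent}
For every $x\in W$ we have $T_xW=T_xX\cap U(\mathfrak b)\,y$ inside $E^*$. In particular, if $X$ is homogeneous, then $W$ is singular at $x$ if and only if
\[\dim\bigl(\mathfrak g\,x\cap U(\mathfrak b)\,y\bigr)>\dim W.\]
\end{Corollary}

\begin{Example}
Let $G=SO_{2n+1}$ act on the quadric $x_0^2+\sum_{i=1}^nx_ix_{-i}=1$. Here $\Gamma$ is generated by the highest weight of the vector representation, and $E$ consists of the affine-linear functions. The closed $B$-orbits have ideals $(x_1,\ldots,x_n,x_0\pm1)$. Hence the summands of $E$ with $\mu<\lambda_i$ cannot be omitted.\qed
\end{Example}

For classical symmetric spaces, $E$ is a familiar space. Identify $GL_{p+q}/(GL_p\times GL_q)$ with the idempotent matrices $\pi$ of rank $p$. Identify $Sp_{2p+2q}/(Sp_{2p}\times Sp_{2q})$ with the idempotents $\pi$ of rank $2p$ that are self-adjoint for the symplectic form $\omega$. Finally, identify $SO_{2n}/GL_n$ with a conjugacy class of orthogonal matrices $J$ satisfying $J^2=-1$. We count $1$ as a minor and as a Pfaffian.

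\begin{Corollary}\label{cor:classical}
In these three spaces, the prime ideal of every $B$-orbit closure is generated by $\C$-linear combinations of, respectively:
\begin{enumerate}
\item minors of $\pi$;
\item Pfaffians of principal submatrices of $\bigl(\omega(\pi e_i,e_j)\bigr)$;
\item Pfaffians of principal submatrices of $\bigl((Je_i,e_j)\bigr)$.
\end{enumerate}
\end{Corollary}

Orbit closures meet Mars--Springer slices in reduced schemes \cite[Section~2.2]{WWY}. So (1) also supplies generators for the radical of every Mars--Springer ideal.

Theorem~\ref{thm:main} has a projective form as well. For $G/B$, it recovers the generation of Schubert ideals in the fundamental degrees \cite{Ram,KR}.

\begin{Corollary}\label{cor:cox}
Let $W$ be a multiplicity-free $B$-orbit closure in a smooth projective spherical variety $X$. The ideal of $W$ in the Cox ring of $X$ is generated by sections of the line bundles $\caO_X(D)$, where $D$ ranges over the $B$-stable prime divisors.
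\end{Corollary}

We turn to (II). Let $X=G/H$ be spherical, not necessarily affine, and fix $x_0$ in its open $B$-orbit. For a simple root $\alpha$, let $u_\alpha:\C\to B$ be the root subgroup and put $g_\alpha(t)=\dot s_\alpha u_\alpha(t)$. A word $\ii=(\alpha_1,\ldots,\alpha_\ell)$ in the simple roots defines
\[\varphi_\ii:\A^\ell\to X,\qquad \varphi_\ii(t_1,\ldots,t_\ell)=g_{\alpha_1}(t_1)\cdots g_{\alpha_\ell}(t_\ell)\,x_0.\]
Call the scheme $\varphi_\ii^{-1}(W)$ a {\bf Bott--Samelson slice}, and denote its ideal by $I(\ii,W)$. Let $\Sigma(\ii,W)$ be the simplicial complex of those $F\subseteq\{1,\ldots,\ell\}$ whose complement $\{j_1<\cdots<j_k\}$ satisfies
\[P_{\alpha_{j_k}}\cdots P_{\alpha_{j_1}}W=X.\]
Initial ideals are taken for the lexicographic order with $t_1>\cdots>t_\ell$.

\begin{Theorem}\label{thm:grobner}
Let $W$ be a $B$-orbit closure in $X=G/H$.
\begin{itemize}
\item[(a)] The action map $B\times\varphi_\ii^{-1}(W)\to W$ is smooth. Every $B$-orbit $Q\subseteq X$ meets the image of $\varphi_\ii$ for some word of length $\operatorname{codim}_XQ$.
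\item[(b)] If $W$ is multiplicity-free, then $\init I(\ii,W)$ is the Stanley--Reisner ideal of $\Sigma(\ii,W)$ for every word $\ii$. This complex is pure and vertex-decomposable, unless it has no faces.
\item[(c)] Conversely, if $\init I(\ii,W)$ is square-free for every $\ii$, then $W$ is multiplicity-free.
\end{itemize}
\end{Theorem}

By (a), these slices detect every singularity mildness property in the sense of \cite{WWY}. They are not the Mars--Springer slices, so Theorem~\ref{thm:grobner} solves \cite[Problem~7.2]{WWY} only after a change of slice.

To prove Theorem~\ref{thm:main}, we treat $I_W$ as an object of W.~van der Kallen's highest weight category of $B$-modules \cite{vdK89,vdK93}. The key step, Theorem~\ref{thm:extension}, is that every $B$-linear map from a Demazure module to $\C[W]$ lifts to $A$. It follows that generation of $I_W$ by $I_W\cap E$ can be tested on extremal weight vectors. These vectors factor into extremal vectors of the $V(\lambda_i)$, and primality of $I_W$ finishes the argument.

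The induction along minimal parabolic subgroups goes back to C.~S.~Seshadri, and was brought to spherical varieties in \cite{Bri01}. Van der Kallen filtrations of particular coordinate rings appear in \cite{vdK89,BP,FKM}. The proof of Theorem~\ref{thm:grobner} adapts the geometric vertex decompositions of \cite{Kn07,Kn08}, with Brion's normality theorem as input. Our complexes are unions of the subword complexes of A.~Knutson--E.~Miller \cite{KM}; see \cite{Def} for related unions.

\subsection{Organization}
Section~2 collects facts about orbit closures and $B$-modules. Section~3 proves the Extension Theorem. We deduce Theorem~\ref{thm:main} and its corollaries in Section~4. Section~5, which is independent of Sections~3 and~4, proves Theorem~\ref{thm:grobner}. Section~6 discusses what remains open.

\section{Preliminaries}
Fix a maximal torus $T\subseteq B$, with character lattice $\Lambda$ and Weyl group $\caW$. The roots of $B$ are positive. For $\nu\in\Lambda$, let $\nu^+$ be the dominant weight in $\caW\nu$, and let $\C_\nu$ be the one-dimensional $B$-module of weight $\nu$. Modules are rational, and may be infinite-dimensional. Both $\Hom$ and $\Ext$ are taken over $B$.

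\subsection{Raising orbit closures}\label{sec:raising}
If \eqref{eqn:raise} has degree $2$, then the stabilizer in $P$ of a general point of $PW$ acts on $P/B\cong\PP^1$ through the normalizer of a torus \cite[Section~1]{Bri01}. The stabilizer of that point in $B$ then surjects onto a group of order $2$. Hence \emph{if all stabilizers in $B$ are connected, then all orbit closures are multiplicity-free.}

This applies to the spaces of Corollary~\ref{cor:classical}. Each is the conjugacy class in $G$ of $2\pi-1$ or of $J$. Every $B$-orbit contains an element $z$ normalizing $T$, whose stabilizer in $B$ is the product of $T^z$ with a unipotent group \cite{Spr}. The element $z$ permutes the standard coordinates of $T$ and their inverses. It never sends a coordinate to its own inverse: in the symplectic and orthogonal cases, it would then negate the form on the corresponding hyperbolic plane. So $T^z$ is connected.

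Now let $X$ be any affine spherical variety. Write $\widetilde W$ for the normalization of $W$, and put $R_W:=\C[\widetilde W]$.

\begin{Lemma}\label{lem:ind}
Let $W$ be multiplicity-free and let $P\supset B$ be a minimal parabolic subgroup. Then $R_{PW}\cong\operatorname{Ind}_B^PR_W$ as $P$-modules. The evaluation map $R_{PW}\to R_W$ commutes with the restriction maps from $A$.
\end{Lemma}
\begin{proof}
The induced module is the ring of functions on $P\times^B\widetilde W$, and evaluation is restriction to the fiber $\widetilde W$. If $P$ raises $W$, this variety is normal, and is proper and birational over $PW$. Otherwise it is isomorphic to $P/B\times\widetilde W$. In both cases its ring of functions is $R_{PW}$.
\end{proof}

\subsection{Standard and costandard $B$-modules}
For $\nu\in\Lambda$, let $v_\nu\in V(\nu^+)$ be a nonzero vector of weight $\nu$. The {\bf Demazure module} $\Delta(\nu)$ is the $B$-submodule that it generates. It has $\C_\nu$ as a quotient. We use the following theorem of W.~van der Kallen and O.~Mathieu.

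\begin{Theorem}[\cite{vdK89,Mat,vdK93}]\label{thm:vdk}
There are finite-dimensional $B$-modules $\nabla(\nu)$, for $\nu\in\Lambda$, with the following properties.
\begin{enumerate}
\item The socle of $\nabla(\nu)$ is $\C_\nu$, and every weight $\mu$ of $\nabla(\nu)/\C_\nu$ satisfies $\mu^+<\nu^+$.
\item $\Ext^i(\Delta(\mu),\nabla(\nu)\otimes V)=0$ for all $\mu,\nu\in\Lambda$, all $G$-modules $V$ and all $i>0$.
\end{enumerate}
\end{Theorem}

In the notation of \cite{vdK93}, $\nabla(\nu)$ is the minimal relative Schubert module $Q(\nu)$, and $\Delta(\mu)=P(-\mu)^*$. For trivial $V$, (2) is van der Kallen's vanishing theorem. The general case follows from Mathieu's theorem that $P(-\mu)\otimes V$ is filtered by modules $P(\kappa)$; see also \cite{SvdK}. These sources take $G$ to be simply connected and semisimple. One reduces to that case by passing to a finite cover and separating central characters.

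Choose a $\caW$-invariant inner product on $\Lambda\otimes\mathbb R$. Fix a total order $\preceq$ on $\Lambda$ such that $\mu\prec\nu$ whenever $|\mu|<|\nu|$, and whenever $|\mu|=|\nu|$ and $\mu>\nu$. Each weight has finitely many predecessors. In both $\Delta(\nu)$ and $\nabla(\nu)$, the weight $\nu$ occurs once and all other weights precede it.

\subsection{Good modules}
Call a $B$-module $M$ {\bf good} if $\Ext^1(\Delta(\nu),M)=0$ for all $\nu$. Since $\nabla(0)=\C_0$, every $G$-module is good. Call a set $\Pi\subseteq\Lambda$ {\bf closed} if it contains all weights of $\Delta(\nu)$ and $\nabla(\nu)$ for each $\nu\in\Pi$. Let $M_\Pi$ be the largest submodule of $M$ whose weights lie in $\Pi$. Initial segments of $\preceq$ are closed, and we denote the resulting submodules by $M_{\preceq\nu}$ and $M_{\prec\nu}$.

The next two lemmas are standard in highest weight categories. We prove them in the form we need. Note that $\Ext^i(\Delta(\nu),-)$ commutes with direct limits.

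\begin{Lemma}\label{lem:truncate}
If $M$ is good and $\Pi$ is closed, then $M_\Pi$ is good.
\end{Lemma}
\begin{proof}
If $\mu\in\Pi$, then $\Hom(\Delta(\mu),M/M_\Pi)=0$ by maximality of $M_\Pi$. So $\Ext^1(\Delta(\mu),M_\Pi)$ embeds in $\Ext^1(\Delta(\mu),M)=0$.

Suppose $\mu\notin\Pi$. For $\nu\in\Pi$, the space $\Ext^1(\Delta(\mu),\C_\nu)$ is a quotient of $\Hom(\Delta(\mu),\nabla(\nu)/\C_\nu)$. The latter vanishes, because $\mu$ is not a weight of $\nabla(\nu)$. All composition factors of $M_\Pi$ are such $\C_\nu$, so again $\Ext^1(\Delta(\mu),M_\Pi)=0$.
\end{proof}

\begin{Lemma}\label{lem:good}
Let $M$ and $M'$ be good.
\begin{itemize}
\item[(a)] $M_{\preceq\nu}/M_{\prec\nu}$ is a direct sum of copies of $\nabla(\nu)$. Evaluation at $v_\nu$ identifies $\Hom(\Delta(\nu),M)$ with its socle.
\item[(b)] $\Ext^i(\Delta(\nu),M\otimes V)=0$ for all $\nu$, all $G$-modules $V$ and all $i>0$.
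\item[(c)] A $B$-linear map $M\to M'$ is surjective provided that
\[\Hom(\Delta(\nu),M)\to\Hom(\Delta(\nu),M')\]
is surjective for every $\nu$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a): We induct on $\nu$. By induction and Theorem~\ref{thm:vdk}(2), we have $\Ext^i(\Delta(\mu),M_{\prec\nu})=0$ for all $\mu$ and all $i>0$. Since $M_{\preceq\nu}$ is good, so is $N:=M_{\preceq\nu}/M_{\prec\nu}$. By maximality of $M_{\prec\nu}$, the socle of $N$ is a sum of copies of $\C_\nu$. Let $N'$ be a sum of copies of $\nabla(\nu)$ with the same socle.

For $\mu\preceq\nu$, the kernel of $\Delta(\mu)\to\C_\mu$ does not have $\nu$ as a weight, so it admits no nonzero map to $N'$. Hence $\Ext^1(\C_\mu,N')$ embeds in $\Ext^1(\Delta(\mu),N')=0$. The identification of socles therefore extends to a map $N\to N'$, which is necessarily injective.

The weights of its cokernel $C$ precede $\nu$. For $\mu\prec\nu$, both ends of the exact sequence
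\[\Hom(\Delta(\mu),N')\to\Hom(\Delta(\mu),C)\to\Ext^1(\Delta(\mu),N)\]
vanish. Thus $C$ has zero socle, and $N\cong N'$. Finally,
\[\Hom(\Delta(\nu),M)=\Hom(\Delta(\nu),M_{\preceq\nu})\cong\Hom(\Delta(\nu),N).\]
The last space is the socle of $N$, because that socle is the whole $\nu$-weight space.

(b): This follows from (a) and Theorem~\ref{thm:vdk}(2).

(c): An endomorphism of $\nabla(\nu)$ that kills the socle has no vector of weight $\nu$ in its image, and so is zero. Thus $\operatorname{End}\nabla(\nu)=\C$. A map between sums of copies of $\nabla(\nu)$ is therefore surjective once it is surjective on socles. By (a) and induction, every map $M_{\preceq\nu}\to M'_{\preceq\nu}$ is surjective.
\end{proof}

\section{Extending functions from an orbit closure}
In this section $X$ is affine and spherical. When $\nu^+\in\Gamma$, let $f_\nu\in A$ be the image of $v_\nu$ under the inclusion
\[\iota_\nu:\Delta(\nu)\subseteq V(\nu^+)\subseteq A.\]
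When $\nu^+\notin\Gamma$, put $\iota_\nu=0$. A product of highest weight vectors is a highest weight vector. Hence, up to a nonzero scalar,
\begin{equation}\label{eqn:factor}
f_{w(\lambda+\kappa)}=f_{w\lambda}f_{w\kappa}\qquad(\lambda,\kappa\in\Gamma,\ w\in\caW).
\end{equation}

\begin{Theorem}[Extension Theorem]\label{thm:extension}
If $W$ is multiplicity-free, then every $B$-linear map $\Delta(\nu)\to R_W$ is a scalar multiple of the composite
\[\Delta(\nu)\xrightarrow{\ \iota_\nu\ }A\longrightarrow R_W.\]
\end{Theorem}

For dominant $\lambda$ we have $\Delta(\lambda)=\C_\lambda$. We begin with this case.

\begin{Proposition}\label{prop:dominant}
Let $W$ be multiplicity-free, and let $f\in R_W$ be a nonzero $B$-eigenvector of dominant weight $\lambda$. Then $\lambda\in\Gamma$, and $f$ is a scalar multiple of $f_\lambda|_W$.
\end{Proposition}
\begin{proof}
Let $L=G\times^B\C_{-\lambda}$. This line bundle on $G/B$ is globally generated, and $H^0(G/B,L^n)=V(n\lambda)^*$. We first extend a power of $f$, and then extract a root.

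\begin{Claim}\label{claim:power}
There is $n\ge1$ such that $n\lambda\in\Gamma$ and $f_{n\lambda}|_W\ne0$.
\end{Claim}
\begin{proof}
Consider the finite map
\[Z:=G\times^B\widetilde W\longrightarrow G\times^BX\cong G/B\times X.\]
It induces a $G$-equivariant map of graded rings
\[S:=\bigoplus_{n\ge0}V(n\lambda)^*\otimes A\longrightarrow S':=\bigoplus_{n\ge0}H^0(Z,L^n).\]
The $G$-invariants of degree $n$ in $S$ and $S'$ are the $B$-eigenvectors of weight $n\lambda$ in $A$ and $R_W$, respectively. On them, the map is restriction. In particular, $f$ is an invariant of degree one in $S'$.

On $Z$, the bundle $L$ is the pullback of $\caO(1)$ under a proper map to $\PP(V(\lambda))\times X$. Since $X$ is affine, $S'$ is a finite $S$-module. Hence
\[f^d+a_1f^{d-1}+\cdots+a_d=0\]
for some $a_n\in S_n$. Applying the Reynolds operator, we may take every $a_n$ to be invariant. As $S'$ is a domain, some $a_n$ has nonzero image in $S'$. This proves the claim.
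\end{proof}

\begin{Claim}\label{claim:root}
If $P$ raises $W$, then $R_{PW}$ contains a nonzero $B$-eigenvector of weight $\lambda$.
\end{Claim}
\begin{proof}
Let $x$ lie in the dense $B$-orbit of $W$, and let $H$ be its stabilizer in $P$. The map \eqref{eqn:raise} is birational and $P$-equivariant, so it is an isomorphism over the open orbit $Px$. Its fiber over $x$ contains $[h,x]$ for all $h\in H$. Therefore $H\subseteq B$, that is, $H$ fixes the base point $o$ of $P/B\cong\PP^1$. A nonzero $B$-eigenvector does not vanish on the dense orbit, so $f(x)\ne0$. It follows that $\lambda|_H=1$.

Sections of $L^k$ on $P/B$ are functions $\sigma$ on $P$ with $\sigma(pb)=\lambda(b)^k\sigma(p)$. The formula $\sigma(p)=F(p^{-1}x)$ matches the $H$-invariant sections with the $B$-eigenvectors $F\in\C[Px]$ of weight $k\lambda$. Take $n$ as in Claim~\ref{claim:power}, and let $\sigma$ correspond to $f_{n\lambda}$. Then $\sigma(1)\ne0$, so the zeros of $\sigma$ form a finite $H$-stable subset of $\PP^1\setminus\{o\}$.

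Since $Px$ has finitely many $B$-orbits, $\PP^1$ has finitely many $H$-orbits. Thus $H$ has infinite image in $PGL_2$, and cannot preserve a finite set of three or more points. So $\sigma$ vanishes at no more than one point. Consequently $\sigma=\tau^n$ for a section $\tau$ of $L$ on $P/B$.

Such a root is unique up to a scalar, so $\tau(hp)=\chi(h)\tau(p)$ for a character $\chi$ of $H$. Setting $p=1$ gives $\chi=\lambda|_H=1$. Hence $\tau$ corresponds to a $B$-eigenvector $F\in\C[Px]$ of weight $\lambda$ with $F^n=f_{n\lambda}|_{Px}$. This rational function on $PW$ is integral over $\C[PW]$, so it lies in $R_{PW}$.
\end{proof}

Now $PW$ is again multiplicity-free, and minimal parabolic subgroups generate $G$. Repeating Claim~\ref{claim:root}, we obtain a nonzero $B$-eigenvector of weight $\lambda$ in $R_{GW}$. Closures of $G$-orbits in a spherical variety are normal \cite[Section~15]{Tim}. So $R_{GW}=\C[GW]$ is a quotient of the $G$-module $A$, and therefore $\lambda\in\Gamma$.

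By \eqref{eqn:factor} and Claim~\ref{claim:power}, we have $f_\lambda|_W\ne0$. The ratio $f/f_\lambda$ is a $B$-invariant rational function on $W$, and hence is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We induct on the height of $\nu^+-\nu$, for all $W$ at once. Proposition~\ref{prop:dominant} is the base case.

Otherwise, choose a simple root $\alpha$ with $\langle\nu,\alpha^\vee\rangle<0$. Put $P=P_\alpha$ and $\nu'=s_\alpha\nu>\nu$. The root space of $-\alpha$ kills $v_\nu$, so $\Delta(\nu)$ is $P$-stable. It is generated as a $P$-module by its $B$-submodule $\Delta(\nu')$.

Let $\psi:\Delta(\nu)\to R_W$ be $B$-linear. By Lemma~\ref{lem:ind} and Frobenius reciprocity, $\psi$ lifts to a $P$-linear map $\Psi:\Delta(\nu)\to R_{PW}$. By induction there is $c\in\C$ such that
\[\Psi(v)=c\,\iota_\nu(v)|_{PW}\qquad\text{for all }v\in\Delta(\nu').\]
Both sides are $P$-linear in $v$, so they agree on all of $\Delta(\nu)$. Composing with $R_{PW}\to R_W$ completes the proof.
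\end{proof}

\begin{Corollary}\label{cor:goodideal}
If $W$ is multiplicity-free, then $I_W$ is good. The space $\Hom(\Delta(\nu),I_W)$ equals $\C\,\iota_\nu$ if $\nu^+\in\Gamma$ and $f_\nu\in I_W$, and is zero otherwise.
\end{Corollary}
\begin{proof}
Consider the exact sequence
\[\Hom(\Delta(\nu),A)\to\Hom(\Delta(\nu),\C[W])\to\Ext^1(\Delta(\nu),I_W)\to\Ext^1(\Delta(\nu),A).\]
Since $\C[W]\subseteq R_W$, Theorem~\ref{thm:extension} shows that the first map is surjective. The last term vanishes because $A$ is a $G$-module. Hence $I_W$ is good. Theorem~\ref{thm:extension} for $W=X$ gives $\Hom(\Delta(\nu),A)=\C\,\iota_\nu$, and the second assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}
\subsection{Proof of Theorem~\ref{thm:main}}
The set
\[\Pi:=\{\mu\in\Lambda:\mu^+\le\lambda_i\text{ for some }i\}\]
is closed. We have $A_\Pi=E$: if a $B$-submodule of $A$ has nonzero projection to $V(\lambda)$, then that projection contains $f_\lambda$, and so $\lambda$ is one of its weights.

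Therefore $M:=I_W\cap E$ equals $(I_W)_\Pi$. It is good by Corollary~\ref{cor:goodideal} and Lemma~\ref{lem:truncate}. By Lemma~\ref{lem:good}(b), so is $M\otimes A$. We prove that the multiplication map
\[M\otimes A\longrightarrow I_W\]
is surjective by applying Lemma~\ref{lem:good}(c). In view of Corollary~\ref{cor:goodideal}, it suffices to lift $\iota_\nu$ to $M\otimes A$ whenever $f_\nu\in I_W$.

Write $\nu=w\lambda$, and write $\lambda\in\Gamma$ as a sum of generators. By \eqref{eqn:factor}, $f_\nu$ is, up to a scalar, a product of the corresponding functions $f_{w\lambda_i}$. Since $I_W$ is prime, it contains one of the factors. Thus $\lambda=\lambda_i+\kappa$ with $\kappa\in\Gamma$ and $f_{w\lambda_i}\in M$.

Suitably scaled, the embedding of the Cartan component
\[V(\lambda)\longrightarrow V(\lambda_i)\otimes V(\kappa)\subseteq E\otimes A\]
sends $v_\nu$ to $f_{w\lambda_i}\otimes f_{w\kappa}$. This vector lies in the $B$-submodule $M\otimes A$, so all of $\Delta(\nu)$ maps into $M\otimes A$. Its composite with multiplication sends $v_\nu$ to a nonzero multiple of $f_\nu$. After rescaling, this is the required lift.

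Finally, $\langle W\rangle$ is the annihilator of $M$ in $E^*$, which gives the second formulation.\qed

\subsection{Proof of Corollary~\ref{cor:tangent}}
The tangent space of a scheme-theoretic intersection is the intersection of the tangent spaces. For homogeneous $X$ we have $T_xX=\mathfrak g\,x$.\qed

\subsection{Proof of Corollary~\ref{cor:classical}}
All orbit closures are multiplicity-free by Section~\ref{sec:raising}. By \cite{Kra}, the generators of $\Gamma$ in the three cases are:
\begin{enumerate}
\item $(1^k,0,\ldots,0,(-1)^k)$ for $1\le k\le\min(p,q)$;
\item $(1^{2k},0,\ldots,0)$ for $1\le k\le\min(p,q)$;
\item $(1^{2k},0,\ldots,0)$ for $1\le k\le n/2$, where for $2k=n$ the sign of the last entry depends on the conjugacy class.
\end{enumerate}
Each generator has first coordinate $1$, and positive roots have nonnegative first coordinate. Hence an element of $\Gamma$ below a generator is zero or is itself a generator. So $E=\C\oplus\bigoplus_iV(\lambda_i)$.

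The highest weight vectors $f_{\lambda_i}$ are the southwest $k\times k$ minors of $\pi$ in case (1). In cases (2) and (3), they are the Pfaffians of the given skew form on a $B$-stable isotropic subspace of dimension $2k$. The span of all minors, or of all principal Pfaffians, is $G$-stable. It therefore contains $E$, and Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Corollary~\ref{cor:cox}}
Replace $G$ by a finite cover so that all line bundles are linearized. Let $T_X$ be the torus with character group $\operatorname{Pic}X$. The Cox ring is finitely generated and normal. Its spectrum $\widehat X$ is an affine spherical $G\times T_X$-variety that contains a $T_X$-torsor over $X$ as an open subset \cite{Bri07}.

Let $\widehat W$ be the closure of the preimage of $W$. It is multiplicity-free, because pulling back \eqref{eqn:raise} to the torsor preserves its degree. An eigenvector of $B\times T_X$ is a section with $B$-stable divisor. Up to a scalar, it is a monomial in the canonical sections of the $B$-stable prime divisors $D$. Thus the weights of these sections generate $\Gamma$.

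Weights that are comparable under $\le$ have the same restriction to $T_X$. So $E$ lies in the sum of the spaces $H^0(X,\caO_X(D))$. Now apply Theorem~\ref{thm:main} to $\widehat W$.\qed

\section{Bott--Samelson slices and their initial ideals}
In this section $X=G/H$ and $c=\operatorname{codim}_XW$. When $\ell\ge1$, put $P=P_{\alpha_1}$ and $\ii'=(\alpha_2,\ldots,\alpha_\ell)$.

\subsection{Proof of Theorem~\ref{thm:grobner}(a)}
We show by induction that
\[\Phi_\ii:B\times\A^\ell\to X,\qquad(b,t)\mapsto b\,\varphi_\ii(t)\]
is smooth. For $\ell=0$, it is the orbit map onto the open orbit. If $\Phi_{\ii'}$ is smooth, then
\begin{equation}\label{eqn:Psmooth}
P\times\A^{\ell-1}\to X,\qquad(p,t')\mapsto p\,\varphi_{\ii'}(t')
\end{equation}
has surjective differential along $p=1$. By equivariance it is smooth everywhere. Now $(b,t_1)\mapsto b\,g_{\alpha_1}(t_1)$ identifies $B\times\A^1$ with the open subset $P\setminus B$, and \eqref{eqn:Psmooth} restricts there to $\Phi_\ii$.

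Since $\Phi_\ii^{-1}(W)=B\times\varphi_\ii^{-1}(W)$, the first assertion follows by base change. In particular, $\varphi_\ii^{-1}(W)$ is reduced, and is either empty or of pure codimension $c$.

Given $Q$, raise its closure one step at a time until it becomes $X$. This gives a word $\ii$ of length $\operatorname{codim}_XQ$ and distinct orbits $Q=Q_0,Q_1,\ldots,Q_\ell=Bx_0$, with $Q_j$ open in $P_{\alpha_j}Q_{j-1}$. Then $Q_{j-1}\subseteq(P_{\alpha_j}\setminus B)\,Q_j$ for each $j$. So $Q$ lies in the image of $\Phi_\ii$.\qed

\subsection{Proof of Theorem~\ref{thm:grobner}(b)}
We induct on $\ell$. For $\ell=0$, both ideals are zero if $W=X$, and both are the unit ideal otherwise.

Let $\ell\ge1$. Define $\mathfrak a_d\subseteq\C[t_2,\ldots,t_\ell]$ to be the ideal of coefficients of $t_1^d$ in those elements of $I(\ii,W)$ whose degree in $t_1$ is at most $d$. Then
\begin{equation}\label{eqn:lex}
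\init I(\ii,W)=\bigoplus_{d\ge0}t_1^d\,\init\mathfrak a_d.
\end{equation}

\begin{Claim}\label{claim:gvd}
$\mathfrak a_0=I(\ii',PW)$, and $\mathfrak a_d=I(\ii',W)$ for all $d\ge1$.
\end{Claim}
\begin{proof}
Identify $B\backslash P$ with $\PP^1$, so that $Bg_{\alpha_1}(t_1)$ has coordinate $t_1$ and the coset $B$ is $\infty$. Consider
\[Z:=\{(Bp,x):px\in W\}\subseteq\PP^1\times X.\]
Then $Z\cong P\times^BW$, and the projection $\rho:Z\to X$ is the map \eqref{eqn:raise}. Multiplicity-free orbit closures in $G/H$ are normal \cite{Bri01}. Hence
\begin{equation}\label{eqn:push}
\rho_*\caO_Z=\caO_{PW}.
\end{equation}
(This also holds if $PW=W$, for then $Z=\PP^1\times W$.)

Let $Z'\subseteq\PP^1\times\A^{\ell-1}$ be the pullback of $Z$ along $\varphi_{\ii'}$, and let $\caI$ be its ideal sheaf. Since \eqref{eqn:Psmooth} is smooth, $Z'$ is reduced, and is empty or of pure codimension $c$. Away from $\infty$ it equals $\varphi_\ii^{-1}(W)$. Its scheme-theoretic fiber at $\infty$ is $\varphi_{\ii'}^{-1}(W)$, whose dimension is too small for it to contain a component of $Z'$.

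This has two consequences. First, $H^0(\caI(d))$ is the space of elements of $I(\ii,W)$ of degree at most $d$ in $t_1$. Second, the equation of $\infty$ is a nonzerodivisor on $Z'$. Taking the coefficient of $t_1^d$ therefore gives an exact sequence
\begin{equation}\label{eqn:lead}
H^0(\caI(d))\longrightarrow I(\ii',W)\longrightarrow H^1(\caI(d-1)),
\end{equation}
in which the first map has image $\mathfrak a_d$.

The variety $Z$ is stable under the action $b\cdot(Bp,x)=(Bpb^{-1},bx)$. So its pullback along the flat map $\Phi_{\ii'}$ is isomorphic to $B\times Z'$ over $B\times\A^{\ell-1}$. Flat base change in \eqref{eqn:push} now shows that
\[\C[t_2,\ldots,t_\ell]\to H^0(\caO_{Z'})\]
is surjective with kernel $I(\ii',PW)$. Thus $\mathfrak a_0=I(\ii',PW)$ and $H^1(\caI)=0$. For $d\ge1$, the sequence \eqref{eqn:lead} then yields
\[I(\ii',W)=\mathfrak a_1\subseteq\mathfrak a_d\subseteq I(\ii',W).\qedhere\]
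\end{proof}

By definition, the deletion of the vertex $1$ from $\Sigma(\ii,W)$ is $\Sigma(\ii',PW)$, and its link is $\Sigma(\ii',W)$. Combine this with \eqref{eqn:lex}, Claim~\ref{claim:gvd} and the inductive hypothesis. We find that a monomial lies outside $\init I(\ii,W)$ exactly when its support is a face of $\Sigma(\ii,W)$, as asserted.

A minimal parabolic subgroup either raises the dimension by one or has no effect. Hence the complement of every facet has exactly $c$ elements, and the complex is pure. Vertex-decomposability follows by induction from the description of the link and deletion.\qed

\subsection{Proof of Theorem~\ref{thm:grobner}(c)}
Suppose $W$ is not multiplicity-free. Then some word $\ii$ of length $c$ raises $W$ to $X$ and includes a step of degree $2$. The $B$-equivariant map
\[P_{\alpha_c}\times^B\cdots\times^BP_{\alpha_1}\times^BW\longrightarrow X\]
thus has degree $d\ge2$, and its fiber over $x_0$ consists of $d$ points. The locus where some parabolic coordinate lies in $B$ is $B$-stable and has dimension less than $\dim X$, so it misses this fiber.

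Each point outside that locus is uniquely of the form
\[[g_{\alpha_c}(t_c)^{-1},\ldots,g_{\alpha_1}(t_1)^{-1},w],\]
and it maps to $x_0$ exactly when $w=\varphi_\ii(t)$. Hence $I(\ii,W)$ has colength $d\ge2$. A square-free monomial ideal of finite colength has colength at most $1$.\qed

\begin{Corollary}\label{cor:mult}
Let $W$ be multiplicity-free, and let $x=\varphi_\ii(a)\in W$. The Hilbert--Samuel multiplicity of $W$ at $x$ is at most the number of facets of $\Sigma(\ii,W)$.
\end{Corollary}
\begin{proof}
By Theorem~\ref{thm:grobner}(a), we may compute on the slice. Translating the coordinates does not change lead terms, so assume $a=0$. The Gr\"obner degeneration fixes the origin, and multiplicity is upper semicontinuous along this section. The Stanley--Reisner scheme of a pure complex has multiplicity at the origin equal to its number of facets.
\end{proof}

\begin{Example}
Let $X=GL_4/(GL_2\times GL_2)$, and let $W=\{\pi_{41}=0\}$ be the orbit closure of the clan $1212$. Take $x_0=(1+\dot w_0)/2$, representing Weyl group elements by permutation matrices. The word $\ii=(1,3,2,1)$ raises the closed orbit ${+}{-}{-}{+}$ to $X$. One computes
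\[I(\ii,W)=\bigl(t_4(1+t_1t_2)-t_3(t_1+t_2)\bigr).\]
The first and third simple roots raise $W$ to $X$, and the second does not raise it. Accordingly, the initial ideal is $(t_1t_2t_4)$. The slice is singular exactly at $\pm(1,-1,0,0)$. These points have multiplicity $2$, while Corollary~\ref{cor:mult} gives the bound $3$.\qed
\end{Example}

\section{Conjectures and problems}
Theorem~\ref{thm:main} says nothing about orbit closures that are not multiplicity-free. These occur, for instance, in $GL_n/O_n$ and $Sp_{2n}/GL_n$. The Extension Theorem can fail for them.

\begin{Example}
Let $X=GL_2/O_2$ be the space of nondegenerate symmetric forms $(a_{ij})$, and let $W=\{a_{11}=0\}$. On $W$, the function $a_{12}$ is a $B$-eigenvector of dominant weight $(1,1)$. This weight is not in $\Gamma$. The conclusion of Theorem~\ref{thm:main} nevertheless holds for $W$.\qed
\end{Example}

\begin{Problem}
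Does the conclusion of Theorem~\ref{thm:main} hold for every $B$-orbit closure in every affine spherical variety?
\end{Problem}

Theorem~\ref{thm:grobner} determines the lead terms of the reduced Gr\"obner basis of $I(\ii,W)$. They correspond to the minimal non-faces of $\Sigma(\ii,W)$.

\begin{Problem}
For the spaces of Corollary~\ref{cor:classical}, give determinantal or Pfaffian formulas for a Gr\"obner basis with these lead terms.
\end{Problem}

\begin{thebibliography}{WWY}
\bibitem[App]{App} K.~Appel, \emph{Standard monomials for wonderful group compactifications}, J. Algebra 310 (2007).
\bibitem[Bri01]{Bri01} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001), 263--299.
\bibitem[Bri07]{Bri07} M.~Brion, \emph{The total coordinate ring of a wonderful variety}, J. Algebra 313 (2007).
\bibitem[BP]{BP} M.~Brion and P.~Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000).
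\bibitem[Def]{Def} C.~Defant, \emph{Weak order on the MacNeille completion of Bruhat order}, arXiv:2605.08033.
\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, \emph{Cauchy identities for staircase matrices}, arXiv:2411.03117.
\bibitem[Ful]{Ful} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).
\bibitem[HT]{HT} X.~He and J.~F.~Thomsen, \emph{On Frobenius splitting of orbit closures of spherical subgroups in flag varieties}, Transform. Groups 17 (2012).
\bibitem[KR]{KR} G.~R.~Kempf and A.~Ramanathan, \emph{Multi-cones over Schubert varieties}, Invent. Math. 87 (1987).
\bibitem[Kn07]{Kn07} A.~Knutson, \emph{Automatically reduced degenerations of automatically normal varieties}, arXiv:0709.3999.
\bibitem[Kn08]{Kn08} A.~Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups 13 (2008).
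\bibitem[Kn09]{Kn09} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.
\bibitem[KM]{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).
\bibitem[Kr\"a]{Kra} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979).
\bibitem[Mat]{Mat} O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. (4) 23 (1990).
\bibitem[MP]{MP} E.~Marberg and B.~Pawlowski, \emph{Gr\"obner geometry for skew-symmetric matrix Schubert varieties}, Adv. Math. 405 (2022).
\bibitem[Pol]{Polo} P.~Polo, \emph{On Zariski tangent spaces of Schubert varieties, and a proof of a conjecture of Deodhar}, Indag. Math. (N.S.) 5 (1994).
\bibitem[Ram]{Ram} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES 65 (1987).
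\bibitem[SvdK]{SvdK} A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.
\bibitem[Spr]{Spr} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985).
\bibitem[Tim]{Tim} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.
\bibitem[vdK89]{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989).
\bibitem[vdK93]{vdK93} W.~van der Kallen, \emph{Lectures on Frobenius splittings and $B$-modules}, Tata Institute of Fundamental Research, 1993.
\bibitem[WWY]{WWY} A.~Woo, B.~J.~Wyser and A.~Yong, \emph{Governing singularities of symmetric orbit closures}, Algebra Number Theory 12 (2018); arXiv:1701.02774.
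\bibitem[WY]{WY} A.~Woo and A.~Yong, \emph{A Gr\"obner basis for Kazhdan--Lusztig ideals}, Amer. J. Math. 134 (2012).
\end{thebibliography}
\end{document}
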